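\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}
\numberwithin{equation}{section}
\newcommand{\Peq}{P_{\rm eq}}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}

\title{Universality and late-time fate of hydrodynamic attractors\\
in periodically driven kinetic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recent simulations of massless gases under periodic longitudinal expansion and contraction indicate a cyclic attractor that is common to different kinetic theories and drifts towards Navier--Stokes behaviour as the gas heats up. We determine analytically how far these two statements hold. At small amplitude we prove that every kinetic theory with a self-adjoint linearised collision operator follows M\"uller--Israel--Stewart theory, at all frequencies, to within a fraction $(\tau_\pi-\tau_0)/(\tau_\pi+\tau_0)$ of the Navier--Stokes amplitude, where $\tau_0=5\eta/(e+\Peq)$. The constant is optimal, and equals $2\%$ for Yang--Mills and $10\%$ for scalar $\phi^4$ theory. In the relaxation-time approximation we obtain the late-time attractor for arbitrary amplitude, frequency, waveform and initial state. It is of Navier--Stokes, periodic or free-streaming type, depending on whether heating raises, preserves or lowers the relaxation rate. Finally, we show from the full non-linear collision integral that number-conserving $\phi^4$ kinetic theory cannot approach Navier--Stokes behaviour. For global solutions, with bounded occupancy in the Bose case, the temperature diverges but grows at most like $\sqrt t$, the evolution within a typical cycle becomes free streaming, and a finite pressure anisotropy persists. The universality of the attractor therefore does not extend to late times.
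\end{abstract}

\section{Introduction}

A hydrodynamic attractor is an evolution of the energy-momentum tensor that has become independent of the initial state, although the system need not be close to equilibrium~\cite{HS}. Periodic driving, introduced in this context in~\cite{ME}, keeps such an attractor visible over many cycles and allows the frequency and the amplitude of the gradients to be varied separately.

Mazeliauskas et al.~\cite{source} recently compared hydrodynamic, kinetic and holographic descriptions of a conformal system driven along one direction. Two of their conclusions concern us here. The first is that the small-amplitude attractor is universal among kinetic theories and follows M\"uller--Israel--Stewart (MIS) theory. They derived this in the relaxation-time approximation (RTA) and observed it numerically in scalar and Yang--Mills kinetic theory. The second is that viscous heating shortens the relaxation time $\tau_\pi\sim1/T$, so that Navier--Stokes (NS) behaviour is eventually restored. This was supported by RTA and MIS simulations at small amplitude.

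Several earlier results bear on these questions. Ghiglieri, Moore and Teaney~\cite{GMT} showed that $\tau_\pi\ge5\eta/(e+\Peq)$ in any massless kinetic theory. Wagner and Gavassino~\cite{WG} expressed $\tau_\pi$ as a mean of microscopic relaxation times and tested the resulting MIS theory on examples. The linear response of classical $\phi^4$ theory was analysed in~\cite{Rocha}. For non-relativistic gases under monotonic deformation, the temperature dependence of the collision rate is known to decide whether collisions or streaming dominate at late times~\cite{Santos,JNV}. In the collision-dominated case this has been proved for hot initial states near equilibrium~\cite{Kepka}.

In this paper we first turn the observed universality into an optimal inequality, valid for all massless kinetic theories with detailed balance. We then find the late-time attractor of the non-linear RTA equation without any smallness assumption. For $\tau_R\propto1/T$ this proves the approach to NS behaviour reported in~\cite{source}. Our third result is that the scalar kinetic theory of~\cite{source} behaves in the opposite way. Since it conserves particle number, heating makes it dilute, and its relaxation time $\tau_\pi\propto T^2/(\lambda^2n)$ grows. We establish this without assuming that the gas stays near equilibrium, by means of a lower bound on the entropy produced in a cycle.

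\Cref{sec:setup} defines the drive and the theories. \Cref{sec:linear} treats small amplitudes, and \cref{sec:rta,sec:scalar} treat the long-time behaviour in the RTA and in scalar theory. We conclude in \cref{sec:conclusions}. The inequality behind the entropy bound is proved in \cref{app:entropy}.

\section{Setup}\label{sec:setup}

We study a homogeneous gas of massless particles at rest in the metric
\begin{equation}
 ds^2=-dt^2+dx_\perp^2+a(t)^2dz^2 .
\end{equation}
For $t\ge0$ the scale factor is any positive, non-constant, periodic $C^2$ function with $a(0)=1$. The drive of~\cite{source} is $a=1+A\sin\omega t$ with $0<A<1$. We write $y(t)=\log a(t)$ and $\theta=\dot y$. The extreme values of $a$ are $a_\pm$, the range of $y(t)$ is $Y$, and an overline denotes the average over one period.

The shear stress is $\pi=P_L-\Peq$ with $\Peq=e/3$. Energy conservation takes the form
\begin{equation}\label{eq:energy}
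 \frac{\dot w}{w}=-\theta\,\frac{\pi}{e},\qquad w\equiv a^{4/3}e .
\end{equation}
The symbols $c$ and $C$ denote positive constants that may change from line to line. They may depend on the drive, the theory and the solution, but not on time. We write $X\asymp X'$ for $cX'\le X\le CX'$.

\subsection{Navier--Stokes and MIS theory}
The hydrodynamic references are
\begin{equation}\label{eq:MIS}
 \pi_{\rm NS}=-\tfrac43\eta\theta,\qquad
 \tau'\,\dot\pi_{\rm MIS}+\pi_{\rm MIS}=\pi_{\rm NS},\qquad \pi_{\rm MIS}(0)=0 .
\end{equation}
The usual choice for $\tau'$ is the second-order transport coefficient $\tau_\pi$, but we allow any $\tau'>0$.

\subsection{Kinetic theory}
We use the comoving momentum $\vec q=(p_x,p_y,ap_z)$, for which the Boltzmann equation is $\partial_tf(t,\vec q)=-C[f]$. The particle energy is $p=(q_\perp^2+q_z^2/a^2)^{1/2}$ and the velocity is $\vec v=\vec p/p$. With $\int_q=\int d^3q/(2\pi)^3$, summed over species where needed,
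\begin{equation}
 an=\int_qf,\qquad ae=\int_q pf,\qquad aP_L=\int_q p\,v_z^2f .
\end{equation}

\subsubsection{Free streaming}
Without collisions $f(\vec q)$ is constant in time. The evolution of any state is then encoded in the function
\begin{equation}\label{eq:W}
 W(y)=\int_q f\,\sqrt{e^{2y/3}q_\perp^2+e^{-4y/3}q_z^2}\;,
\end{equation}
which is the value that $w$ takes when the scale factor reaches $e^y$. At fixed $\vec q$, the variable $\xi=v_z^2$ obeys
\begin{equation}\label{eq:xi}
 \partial_y\log p=-\xi,\qquad \partial_y\xi=-2\xi(1-\xi).
\end{equation}
Each $y$-derivative thus multiplies the integrand of \cref{eq:W} by a polynomial in $\xi\in[0,1]$. For every state, with or without collisions, it follows that
\begin{equation}\label{eq:Wprops}
 w=W\big|_{y(t)},\qquad \frac{\pi}{\Peq}=-3\,\partial_y\log W\big|_{y(t)},\qquad
 |\partial_y^lW|\le C_lW .
\end{equation}
Let $[\,\cdot\,]$ be the average with weight $pf$. \Cref{eq:xi} gives $\partial_y[\xi]=-2[\xi]+[\xi^2]+[\xi]^2\le-[\xi](1-[\xi])$. Since $P_L/P_T=2[\xi]/(1-[\xi])$, free streaming always satisfies
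\begin{equation}\label{eq:fsbound}
 \partial_y\log(P_L/P_T)\le-1 .
\end{equation}

\subsubsection{Relaxation-time approximation}
Here $C[f]=\nu\,(f-f_{\rm eq})$, where $f_{\rm eq}$ is isotropic and has the same energy density as $f$. If particle number is conserved, it also has the same particle density. We take
\begin{equation}\label{eq:rate}
 \nu\equiv1/\tau_R=\gamma(t)\,w^\alpha ,
\end{equation}
with a positive $C^1$ function $\gamma$ that has the period of the drive. The viscosity is $\eta=\frac4{15}e\tau_R$. Three cases are of particular interest:
\begin{itemize}
\item The model of~\cite{source}, $\nu\propto T$, has $\alpha=1/4$ and $\gamma\propto a^{-1/3}$.
\item Conserved particles with a constant cross section, $\nu\propto n$, have $\alpha=0$ and $\gamma\propto a^{-1}$.
\item Conserved particles with a scale-invariant cross section, $\nu\propto n/T^2\propto n^3/e^2$, have $\alpha=-2$ and $\gamma\propto a^{-1/3}$. This is the scaling of dilute $\phi^4$ theory~\cite{Rocha}.
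\end{itemize}

\subsubsection{Scalar kinetic theory}
For a collision $12\to34$, let $E=p_1+p_2$ and $s=2p_1p_2(1-\vec v_1\cdot\vec v_2)$, and let $\langle\cdot\rangle$ be the uniform average over outgoing directions in the centre-of-mass frame. We consider
\begin{equation}\label{eq:boltz}
 \partial_tf_1=-\frac ga\int_{q_2}\frac{1}{p_1p_2}\,\frac{s}{s+m^2}\,\langle R-R'\rangle,
 \qquad R=f_1f_2(1+\varsigma f_3)(1+\varsigma f_4),
\end{equation}
where $R'$ follows from $R$ by $12\leftrightarrow34$ and $g=\lambda^2/(64\pi)$. Bose statistics corresponds to $\varsigma=1$ and Boltzmann statistics to $\varsigma=0$. The theory of~\cite{source} is $\varsigma=1$, $m=0$. We include the optional screening scale $m\ge0$ because it makes the existence of solutions elementary for $\varsigma=0$.

\section{Small-amplitude limit}\label{sec:linear}

Consider an arbitrary collision kernel and a gas that is in equilibrium at $t=0$. We write $f=f_{\rm eq}+f_{\rm eq}(1\pm f_{\rm eq})\phi$, where $f_{\rm eq}$ has temperature $T\propto a^{-1/3}$ and fixed $\mu/T$. To linear order in the drive,
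\begin{equation}
 \partial_t\phi+L\phi=-\frac{\theta}{T}\,\psi,\qquad \pi=(\psi,\phi),\qquad
 \psi=p\,(v_z^2-\tfrac13),
\end{equation}
where $(\phi,\phi')=\int_qf_{\rm eq}(1\pm f_{\rm eq})\phi\phi'$. We assume that the linearised collision operator $L$ is self-adjoint and non-negative, as it is in all the kinetic theories of~\cite{source} (see~\cite{GMT,YM}), and that the coefficients
\begin{equation}\label{eq:eta}
 \tfrac43\eta=(\psi,L^{-1}\psi)/T,\qquad \tfrac43\eta\tau_\pi=(\psi,L^{-2}\psi)/T
\end{equation}
are finite. No spectral gap is needed. An integration by parts gives $(\psi,\psi)/T=\frac4{15}(e+\Peq)$.

By the spectral theorem there is a probability measure $\rho$ on relaxation times such that
\begin{equation}\label{eq:conv}
 \pi(t)=\int_0^tdt'\int d\rho(\tau)\,\frac{e^{-(t-t')/\tau}}{\tau}\,\pi_{\rm NS}(t'),
\end{equation}
\begin{equation}
 \int\tau\,d\rho=\tau_\pi,\qquad \int\frac{d\rho}{\tau}=\frac1{\tau_0},\qquad
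 \tau_0\equiv\frac{5\eta}{e+\Peq}.
\end{equation}
The memory kernel is integrable, so a sinusoidal drive leads to a cyclic attractor. On it, the ratio of the complex amplitudes of $\pi$ and $\pi_{\rm NS}$ is
\begin{equation}\label{eq:F}
 F(\zeta)=\int\frac{d\rho(\tau)}{1+\zeta\tau}\equiv\frac1{1+\zeta\,\tau_{\rm eff}(\omega)},
 \qquad\zeta=-i\omega .
\end{equation}
The complex time $\tau_{\rm eff}$ is well defined because ${\rm Re}\,F>0$.

\subsection{Optimal bound on the deviation from MIS theory}

We claim that, for all $\omega>0$, $\tau_{\rm eff}$ lies in the closed upper half-disc with diameter $[\tau_0,\tau_\pi]$. The argument is one step of a continued-fraction expansion, a technique familiar from memory functions~\cite{Mori} and from bounds on composite media~\cite{Milton}.

Suppose first that $\rho$ has finitely many atoms. On the real axis $F$ decreases between its poles, so it has one simple zero $-\zeta_i<0$ between each pair of neighbouring poles. By counting degrees there are no other zeros. Using $F(0)=1$ and $F\simeq1/(\zeta\tau_0)$ at large $\zeta$, the partial-fraction expansion of $1/F$ gives
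\begin{equation}\label{eq:teff}
 \tau_{\rm eff}=\tau_0+\sum_i\frac{c_i}{1+\zeta/\zeta_i},\qquad
 c_i=-\frac1{\zeta_i^2F'(-\zeta_i)}>0,\qquad \sum_ic_i=\tau_\pi-\tau_0 .
\end{equation}
The last equality follows from $F'(0)=-\tau_\pi$. Each number $1/(1-i\omega/\zeta_i)$ lies on the upper semicircle with diameter $[0,1]$, so the claim follows by convexity. A general $\rho$ is a weak limit of such measures whose moments $\int\tau^{\pm1}d\rho$ converge, and the claim passes to the limit.

Since ${\rm Im}\,\tau_{\rm eff}\ge0$, we have $|1-i\omega\tau_{\rm eff}|^2\ge1+\omega^2|\tau_{\rm eff}|^2$. Together with $(1+x^2)(1+x'^2)\ge(x+x')^2$ this gives
\begin{equation}\label{eq:chain}
 \Big|F-\frac1{1-i\omega\tau'}\Big|
 =\frac{\omega\,|\tau_{\rm eff}-\tau'|}{|1-i\omega\tau_{\rm eff}|\,|1-i\omega\tau'|}
 \le\frac{|\tau_{\rm eff}-\tau'|}{|\tau_{\rm eff}|+\tau'}
 \le\Big|\frac{\tau_{\rm eff}-\tau'}{\tau_{\rm eff}+\tau'}\Big| .
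\end{equation}
The M\"obius map on the right sends the disc with diameter $[\tau_0,\tau_\pi]$ to a disc centred on the real axis. Its modulus is therefore largest at $\tau_0$ or $\tau_\pi$. Plancherel's theorem, applied to \cref{eq:conv} with $\pi_{\rm NS}$ set to zero after time $t$, extends the bound to transients. We have obtained the following.

\paragraph{Result 1.} \emph{Define}
\begin{equation}
 \varepsilon(\tau')=\max\Big\{\frac{|\tau_0-\tau'|}{\tau_0+\tau'},\,
 \frac{|\tau_\pi-\tau'|}{\tau_\pi+\tau'}\Big\}.
\end{equation}
\emph{In linear response, the cyclic attractors of a sinusoidal drive of any frequency obey}
\begin{equation}\label{eq:res1}
 \max_t|\pi-\pi_{\rm MIS}|\le\varepsilon(\tau')\max_t|\pi_{\rm NS}| .
\end{equation}
\emph{For any waveform and any $t>0$, with transients included,}
\begin{equation}
 \int_0^t(\pi-\pi_{\rm MIS})^2dt'\le\varepsilon(\tau')^2\int_0^t\pi_{\rm NS}^2\,dt' .
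\end{equation}
\emph{For given $\tau_0$ and $\tau_\pi$, no smaller constant is valid for all $L$.}

\medskip
To verify the last statement for $\tau_\pi>\tau_0$, take \cref{eq:teff} with a single term. Then $1/F$ has two negative zeros with positive slope, so $\rho$ has two atoms. It is realised by an $L$ that acts in the shear sector as a momentum-dependent rate taking two values. For $\zeta_1\to0$ and $\zeta_1\to\infty$, $\tau_{\rm eff}$ tends to $\tau_0$ and $\tau_\pi$ respectively. For real $\tau_{\rm eff}$, \cref{eq:chain} is an equality at $\omega^2=1/(\tau_{\rm eff}\tau')$.

\subsection{Comparison across theories}

For the usual choice $\tau'=\tau_\pi$ the constant is $(\tau_\pi-\tau_0)/(\tau_\pi+\tau_0)$. The slack in the inequality $\tau_\pi\ge\tau_0$ of~\cite{GMT} thus controls the error of MIS theory at all frequencies. The constant is smallest for $\tau'=\sqrt{\tau_0\tau_\pi}$, which roughly halves it. \Cref{tab:eps} lists both values.

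\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Theory & $\tau_\pi(e+\Peq)/\eta$ & $\varepsilon(\tau_\pi)$ & $\varepsilon(\sqrt{\tau_0\tau_\pi})$\\ \hline
RTA & 5 & 0 & 0\\
Yang--Mills ($\lambda=10$) & 5.2 & $2\%$ & $1\%$\\
Scalar & 6.105 & $10\%$ & $5\%$\\ \hline
\end{tabular}
\caption{Bound on the deviation from MIS theory, in units of the NS amplitude. The second column is taken from~\cite{source,YM}.}
\label{tab:eps}
\end{table}

At high frequency $F\simeq1/(\zeta\tau_0)$, so the true amplitude exceeds that of MIS theory with $\tau'=\tau_\pi$ by the factor $\tau_\pi/\tau_0$. For the scalar theory this factor is $1.22$. A high-frequency deviation of this theory, attributed in~\cite{source} to a chemical potential, is therefore present already at linear order, where $\mu/T$ does not change.

\section{Long-time behaviour in RTA kinetic theory}\label{sec:rta}

From now on the amplitude is arbitrary and time is measured in units of the period, which places no restriction on $\omega\tau_R$. Inserting the RTA equation into \cref{eq:W} gives a closed equation,
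\begin{equation}\label{eq:Weq}
 \partial_tW(t,y)=\nu(t)\big[w(t)\,K(y-y(t))-W(t,y)\big],
\end{equation}
\begin{equation}
 K(y)=\int_0^1dv\,\sqrt{e^{2y/3}(1-v^2)+e^{-4y/3}v^2}\;.
\end{equation}
The function $K$ is strictly convex, and its derivatives at the origin are $K_0=1$, $K_1=0$ and $K_2=16/45$. Hence $K(y)>1$ for $y\neq0$. With $D(t,t')=\exp(-\int_{t'}^t\nu)$, the integrated form is
\begin{equation}\label{eq:duhamel}
 W(t,y)=D(t,t_0)W(t_0,y)+\int_{t_0}^tdt'\,\nu(t')D(t,t')\,w(t')K(y-y(t')) .
\end{equation}
At $y=y(t)$ this is the usual Volterra equation for the energy density~\cite{Baym,source}. It has a unique local solution, which extends to all times because \cref{eq:energy} implies $|\dot w|\le\frac23|\theta|w$. Its late-time behaviour is as follows.

\paragraph{Result 2.} \emph{Take any drive and any initial distribution with finite, non-zero energy.}

\emph{(i) For $\alpha>0$, one has $(\pi-\pi_{\rm NS})/\Peq=O(t^{-2})$ and}
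\begin{equation}\label{eq:res2i}
 w^\alpha=\frac{16\alpha}{45}\,\overline{\theta^2/\gamma}\;t+O(\log t),\qquad
 \frac\pi\Peq=-\frac{3}{\alpha t}\,\frac{\theta/\gamma}{\;\overline{\theta^2/\gamma}\;}
 +O\Big(\frac{\log t}{t^2}\Big).
\end{equation}

\emph{(ii) For $\alpha=0$, $w$ grows exponentially, and $\pi/\Peq$ converges exponentially to a periodic function that is independent of the initial state.}

\emph{(iii) For $-2\le\alpha<0$, the eigenvalue problem}
\begin{equation}\label{eq:eigen}
 \mathcal TW_*=\Lambda W_*,\qquad
 (\mathcal TU)(y)\equiv\overline{\gamma(t)\,U(y(t))^{1+\alpha}K(y-y(t))}\,,
\end{equation}
\emph{has a positive continuous solution on $Y$, unique up to normalisation. The number $\Gamma=\Lambda-\overline{\gamma W_*(y(t))^\alpha}$ is positive, and}
\begin{equation}\label{eq:res2iii}
 w=(|\alpha|\Gamma t)^{1/|\alpha|}\,W_*(y(t))\,\big(1+o(1)\big),\qquad
 \frac\pi\Peq=-3\,\partial_y\log W_*\big|_{y(t)}+O(t^{-c}) .
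\end{equation}

\subsection{Heating}
Let $W_j(y)=W(j,y)$ for integer $j$, $b_j=\min_YW_j$ and $h_j=b_j^\alpha$. By \cref{eq:energy,eq:Wprops}, $W\asymp w\asymp b_j$ and $\nu\asymp h_j$ during the cycle $[j,j+1]$, uniformly on $Y$.

Since $K\ge1$, \cref{eq:duhamel} gives $w(t)-b_j\ge\int_j^t\nu D\,(w-b_j)\,dt'$. Gr\"onwall's inequality for the negative part of $w-b_j$ shows that $w\ge b_j$ for $t\ge j$. Inserting this back yields
\begin{equation}
 W_{j+1}(y)\ge b_j\Big[1+\int_j^{j+1}dt'\,\nu D\,\big(K(y-y(t'))-1\big)\Big].
\end{equation}
The drive is not constant, so $\overline{K(y-y(t))}-1\ge c$ on $Y$. Moreover $|\partial_tW|\le Ch_jb_j$ by \cref{eq:Weq}. Thus $b_j$ increases, and if the sequence $h_j$ is bounded,
\begin{equation}\label{eq:growth}
 1+ch_j\le b_{j+1}/b_j\le1+Ch_j .
\end{equation}
If $b_j$ were bounded, $h_j$ would be bounded above and below, and \cref{eq:growth} would give a contradiction. Hence $w\to\infty$ for every $\alpha$. For $\alpha=0$, \cref{eq:growth} is exponential growth. For $\alpha<0$ it implies $1/h_{j+1}-1/h_j\asymp1$, so that $h_j\asymp1/j$.

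\subsection{Navier--Stokes attractor for $\alpha>0$}
Now $\nu\to\infty$ and $|\dot\nu|\le C\nu$. The quantities $\chi_l=\partial_y^lW/W|_{y(t)}$ are bounded and obey a moment hierarchy similar to that of~\cite{BY},
\begin{equation}
 \dot\chi_l=-\nu(\chi_l-K_l)+\theta(\chi_{l+1}-\chi_1\chi_l).
\end{equation}
Any function with $\dot x=-\nu x+O(\nu^{-k})$ is $O(\nu^{-k-1})$. Indeed, $X=\nu^{k+1}x$ obeys $\dot X=-(\nu+O(1))X+O(\nu)$ and so stays bounded.

The case $k=0$ shows that $\chi_1$ and $\chi_2-K_2$ are $O(1/\nu)$. The function $x=\chi_1-K_2\theta/\nu$ then satisfies
\begin{equation}
 \dot x=-\nu x+\theta(\chi_2-K_2-\chi_1^2)-K_2\,\frac{d}{dt}\frac\theta\nu=-\nu x+O(1/\nu).
\end{equation}
Therefore $x=(\pi_{\rm NS}-\pi)/e$ is $O(\nu^{-2})$, and \cref{eq:energy} becomes
\begin{equation}
 \frac{d}{dt}w^\alpha=\alpha K_2\,\frac{\theta^2}{\gamma}+O(w^{-\alpha}).
\end{equation}
The error term tends to zero, so $w^\alpha\asymp t$. The error is then $O(1/t)$, and integrating again proves (i).

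For the model of~\cite{source}, in which $T\tau_R=5C_\eta$, \cref{eq:res2i} reads
\begin{equation}\label{eq:conformal}
 a^{1/3}T=\frac49C_\eta\,\overline{a^{1/3}\theta^2}\;t+O(\log t),\qquad
 \frac\pi\Peq=-\frac{12}{t}\,\frac{a^{1/3}\theta}{\;\overline{a^{1/3}\theta^2}\;}
 +O\Big(\frac{\log t}{t^2}\Big).
\end{equation}
The leading anisotropy is independent of the viscosity as well as of the initial state.

\subsection{Periodic attractor for $\alpha=0$}
We compare positive functions on $Y$ by Hilbert's projective distance,
\begin{equation}
 d(U,V)=\max_Y\log\frac UV-\min_Y\log\frac UV .
\end{equation}
For two functions obeying \cref{eq:Wprops}, both $d$ and the second derivative of $\log(U/V)$ are bounded. Taylor's formula over a step of order $\sqrt d$ then gives
\begin{equation}\label{eq:interp}
 \max_Y|\partial_y\log U-\partial_y\log V|\le C\sqrt{d(U,V)} ,
\end{equation}
so convergence in $d$ implies convergence of $\pi/\Peq$.

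For $\alpha=0$, \cref{eq:Weq} is linear. Take two solutions $W$ and $\tilde W$, and let $r_j^-$ and $r_j^+$ be the minimum and maximum of $W_j/\tilde W_j$ on $Y$. By the Gr\"onwall argument above, $W-r_j^-\tilde W$ and $r_j^+\tilde W-W$ stay non-negative on $Y$ for $t\ge j$. \Cref{eq:duhamel} and $K\ge1$ then give
\begin{equation}
 r_{j+1}^--r_j^-\ge\frac{\int_j^{j+1}\nu D\,(w-r_j^-\tilde w)\,dt'}{\max_Y\tilde W_{j+1}},\qquad
 r_j^+-r_{j+1}^+\ge\frac{\int_j^{j+1}\nu D\,(r_j^+\tilde w-w)\,dt'}{\max_Y\tilde W_{j+1}} .
\end{equation}
Adding these yields $r_{j+1}^+-r_{j+1}^-\le(1-c)(r_j^+-r_j^-)$, so $d(W,\tilde W)$ decays exponentially. The choice $\tilde W(t,y)=W(t+1,y)$ shows that $\pi/\Peq$ converges to a periodic function, and a general $\tilde W$ shows that the limit is unique. This proves (ii).

\subsection{Free-streaming attractor for $-2\le\alpha<0$}
Birkhoff's theorem~\cite{Birkhoff} states that a linear integral operator whose kernel lies between two positive constants contracts $d$ by a factor $\kappa<1$. The map $U\mapsto U^{1+\alpha}$ multiplies $d$ by $|1+\alpha|\le1$. Thus $\mathcal T$ is a contraction on the complete space of positive continuous functions modulo normalisation, and it has a unique fixed point $W_*$. As a superposition of shifted copies of $K$, $W_*$ obeys the derivative bounds in \cref{eq:Wprops}.

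During cycle $j$ we have $w(t)=W_j(y(t))(1+O(h_j))$, so \cref{eq:duhamel} becomes
\begin{equation}\label{eq:step}
 W_{j+1}=D_jW_j+\big(1+O(h_j)\big)\mathcal TW_j,\qquad
 D_j=1-\overline{\gamma W_j(y(t))^\alpha}+O(h_j^2),
\end{equation}
where $D_j$ does not depend on $y$. Divide by $W_*$ and set $d_j=d(W_j,W_*)$. The ratio of maximum to minimum is $e^{d_j}$ for the first term and at most $e^{\kappa d_j+Ch_j}$ for the second. Let $\vartheta_j\asymp h_j$ be the minimum of the second term divided by the sum of the two minima. Then
\begin{equation}
 e^{d_{j+1}}\le(1-\vartheta_j)\,e^{d_j}+\vartheta_j\,e^{\kappa d_j+Ch_j}.
\end{equation}
The numbers $x_j=e^{d_j}-1$ are bounded, and $e^{\kappa d_j}-1\le\kappa x_j$ by convexity. With $h_j\asymp1/j$ we obtain $x_{j+1}\le(1-c/j)x_j+C/j^2$, so $x_j$ decays as a power of $j$. \Cref{eq:interp} now gives the second formula in \cref{eq:res2iii}.

For the first, put $Z_j=W_j(0)/W_*(0)$. \Cref{eq:step} at $y=0$ gives $Z_{j+1}=Z_j[1+(\Gamma+o(1))Z_j^\alpha]$, and so $Z_{j+1}^{|\alpha|}-Z_j^{|\alpha|}\to|\alpha|\Gamma$. This limit is positive because $Z_j^{|\alpha|}\asymp j$, which completes the proof of (iii).

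On this attractor $\pi/\Peq$ is a function of $a$ alone, as in free streaming. The increasingly rare collisions nevertheless erase the initial state, because $\int\nu\,dt$ diverges. For $a=1+A\sin\omega t$ and $\gamma\propto a^{-1/3}$, expanding \cref{eq:eigen} gives $W_*\propto1+\frac12K_2y^2+O(A^3)$. To leading order in $A$ the attractor is
\begin{equation}
 \frac\pi\Peq\simeq-\frac{16}{15}A\sin\omega t,\qquad \tau_R\simeq\frac{8|\alpha|}{45}A^2\,t .
\end{equation}
It is reached even if $\omega\tau_R\ll1$ initially.

\section{Long-time behaviour in scalar kinetic theory}\label{sec:scalar}

The case $\alpha=-2$ suggests that the scalar theory leaves the hydrodynamic regime. We now show this from \cref{eq:boltz} itself. The bracket
\begin{equation}
 \dl\Phi\dr=\int_{q_1}\int_{q_2}\frac{1}{p_1p_2}\,\frac{s}{s+m^2}\,\langle\Phi\rangle
\end{equation}
is invariant under $1\leftrightarrow2$, $3\leftrightarrow4$ and $12\leftrightarrow34$. This leads to the standard balance equations
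\begin{align}
 \frac d{dt}\int_qf\varphi&=\frac g{2a}\dl R\,(\varphi_3+\varphi_4-\varphi_1-\varphi_2)\dr,\label{eq:weak}\\
 \dot S&=\frac g{4a}\dl(R-R')\log(R/R')\dr\ge\frac ga\dl(\sqrt R-\sqrt{R'})^2\dr,\label{eq:H}
\end{align}
for any function $\varphi(\vec q)$ of at most quadratic growth. The comoving entropy is $S=\int_q[(1+f)\log(1+f)-f\log f]$ for $\varsigma=1$ and $S=\int_q(f-f\log f)$ for $\varsigma=0$. The particle number $N=an$ is constant.

\subsection{Failure of the Navier--Stokes limit}\label{sec:noNS}

Let $m=0$. We first show that \emph{no solution satisfies $\pi=\pi_{\rm NS}+o(\eta)$ as $t\to\infty$}, where $\eta$ is the viscosity of the equilibrium state with the same $e$ and $n$.

\Cref{eq:eta} and the Cauchy--Schwarz inequality give $\frac43\eta T\ge(\psi,\phi)^2/(\phi,L\phi)$, where $(\phi,L\phi)=\frac g4\dl R(\phi_3+\phi_4-\phi_1-\phi_2)^2\dr$ at $a=1$. Take $\phi=p\psi$ and $T=1$. For Bose statistics $\mu\le0$ and $e^{\mu-p}\le f_{\rm eq}\le e^\mu/(e^p-1)$. The numerator is thus at least $ce^{2\mu}$, and the denominator is at most $e^{2\mu}$ times its finite value at $\mu=0$. For Boltzmann statistics both scale exactly as $e^{2\mu}$. Hence $\eta\ge cT^3$ uniformly in $\mu$.

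By scale invariance, $\eta/e=a^{1/3}H(w)$ at fixed $N$ for some function $H$. Since $T\ge e/(3n)$, we have $H(w)\ge cw^2$. If $\pi=\pi_{\rm NS}+o(\eta)$, \cref{eq:energy} would give
\begin{equation}
 \int_{w(t_0)}^{w(t)}\frac{dw}{wH(w)}=\int_{t_0}^tdt'\,a^{1/3}\big(\tfrac43\theta^2+o(1)\big).
\end{equation}
The left side is bounded above and the right side tends to $+\infty$, which is a contradiction.

\subsection{Approach to free streaming}

To describe what happens instead, we specify a class of solutions. We call $f\geq0$ \emph{admissible} if it has $N>0$ and the following properties:
\begin{itemize}
\item It solves \cref{eq:boltz} for all $t\ge0$, is even in $\vec q$, and obeys \cref{eq:weak,eq:H}.
\item The integral $\int_qf(1+|\vec q|^2+|\log f|)$ is bounded on finite time intervals. For $m=0$, so is $\int_qf/|\vec q|$.
\item For Bose statistics, $\sup_{t,\vec q}f<\infty$.
\end{itemize}
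It is enough that these hold after some initial number of cycles.

For Boltzmann statistics and any $m>0$, every even initial state with finite particle number, second moment and entropy generates an admissible solution. Indeed, the kernel of the bracket is then at most $4/m^2$, and the standard iteration for bounded kernels applies~\cite{Arkeryd,LNST}. In the other cases admissibility is an assumption. For $m=0$, even the flat-space existence theory of~\cite{LNST} stops short of a cross section proportional to $1/s$.

Let $\mathcal E=e/n$ be the energy per particle, which equals $3T$ for Boltzmann statistics. Let $\delta_j$ be the largest difference, during the cycle $[j,j+1]$, between $\pi/\Peq$ and its value under free streaming from time $j$.

\paragraph{Result 3.} \emph{For any drive and any admissible solution there is a $\beta>0$ such that, for large $t$ and $J$,}
\begin{equation}\label{eq:res3a}
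 c\,t^\beta\le\mathcal E(t)\le C\sqrt t,\qquad
 \frac1t\int_0^t\mathcal E^2\,dt'\ge\frac{c\,t}{\log t},\qquad
 \limsup_{t\to\infty}\frac{\mathcal E(t)}{\sqrt t}>0,
\end{equation}
\begin{equation}\label{eq:res3b}
 \frac1J\sum_{j=J}^{2J-1}\delta_j\le CJ^{-\beta},
\end{equation}
\begin{equation}\label{eq:res3c}
 \limsup_{t\to\infty}\frac{|\pi|}{\Peq}\ge\frac{2(r-1)}{2r+1},\qquad r=\sqrt{a_+/a_-}\,.
\end{equation}

The heating exponent is thus $1/2$, as in \cref{eq:res2iii} with $\alpha=-2$. In time average, $T^2/(\lambda^2n)$ grows linearly up to a logarithm. For a weak sinusoidal drive the bound \eqref{eq:res3c} is $2A/3$ to leading order, whereas the anisotropy in \cref{eq:conformal} decays as $1/t$. The proof has four steps.

\paragraph{Upper bound on the energy.}
Regard $s$ as a function of $a$ at fixed comoving momenta. \Cref{eq:xi} gives $\partial_ys=-2p_1p_2(v_{1z}-v_{2z})^2$, while $s=p_1p_2|\vec v_1-\vec v_2|^2$. Thus $|\partial_y\log s|\le2$, and the values of $s$ at different scale factors agree up to a constant factor. The same is true of $p$ and $|\vec q|$. Applying this to the outgoing pair,
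\begin{equation}
 2|\vec q_3||\vec q_4|-2\,\vec q_3\cdot\vec q_4\le Cs\le Cp_1p_2 .
\end{equation}
Momentum conservation then gives an inequality of Povzner type (compare~\cite{LNST}),
\begin{equation}
 |\vec q_3|^2+|\vec q_4|^2-|\vec q_1|^2-|\vec q_2|^2
 =2\,\vec q_1\cdot\vec q_2-2\,\vec q_3\cdot\vec q_4\le Cp_1p_2-c\,p_3p_4 .
\end{equation}
We insert this into \cref{eq:weak}, using $f_1f_2\le R\le Cf_1f_2$ and $\langle p_3p_4\rangle\ge E^2/6$ from \cref{eq:averages}. For $M=\int_q|\vec q|^2f$ the outcome is
\begin{equation}
 \dot M\le C-c\,\dl f_1f_2E^2\dr .
\end{equation}
Since $\mathcal E^2\le CM$, we find for $t\ge1$
\begin{equation}\label{eq:upper}
 \mathcal E\le C\sqrt t,\qquad\int_0^t\dl f_1f_2E^2\dr\,dt'\le Ct .
\end{equation}

Next, we integrate $-f\log f\le-f\log f_0+f_0-f$ with $f_0=\mathcal E^{-3}e^{-p/\mathcal E}$. In the Bose case we also use $(1+f)\log(1+f)\le Cf$. This gives
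\begin{equation}\label{eq:Smax}
 S\le3N\log\mathcal E+C .
\end{equation}
As $S$ cannot decrease, $\mathcal E\ge c$ at all times.

Let $Q=\dl f_1f_2E\dr$, which measures the rate at which energy passes through collisions. For $m=0$ we have $Q=2N\int_qf/p$ and $\dl f_1f_2E^2\dr\ge\mathcal EQ$. For $m>0$ we use $E\le1+E^2$ and $\dl f_1f_2\dr\le4N^2/m^2$. In both cases \cref{eq:upper} implies
\begin{equation}\label{eq:Q}
 \int_0^tQ\,dt'\le Ct .
\end{equation}

\paragraph{Entropy produced in a cycle.}
Call cycle $j$ \emph{good} if $\int_{j-1}^{j+1}Q\,dt\le B$. By \cref{eq:Q} we can fix $B$ so that, for every $J\geq1$, at least half of the cycles $J\le j<2J$ are good. Put $\Delta S_j=S(j+1)-S(j-1)$. We claim that in a good cycle
\begin{equation}\label{eq:frozen}
 \int_q|f(t)-f(t')|\le C\,\Delta S_j^{1/3},\qquad t,t'\in[j,j+1].
\end{equation}

For $m>0$, write $R-R'=(\sqrt R-\sqrt{R'})(\sqrt R+\sqrt{R'})$. The Cauchy--Schwarz inequality and \cref{eq:H} give $\int_q|\partial_tf|\le C\dot S^{1/2}$. The left side of \cref{eq:frozen} is then at most $\min\{2N,C\Delta S_j^{1/2}\}$, which implies the claim.

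For $m=0$ the total collision rate is not controlled, so we separate the soft particles. If $|\vec q_1|\ge q_0$, then $1\le CE/q_0$, and the same argument gives
\begin{equation}
 \int_{|\vec q|\ge q_0}|\partial_tf|\le C\,(\dot SQ/q_0)^{1/2}.
\end{equation}
Choose $t_*\in[j-1,j]$ with $Q(t_*)\le B$. At that time the number of particles below $q_0$ is at most $Cq_0$. Particle-number conservation then yields
\begin{equation}
 \int_q|f(t)-f(t_*)|=2\int_q\big(f(t_*)-f(t)\big)_+\le Cq_0+C\,(\Delta S_j/q_0)^{1/2}.
\end{equation}
Optimising over $q_0$ proves \cref{eq:frozen}.

A cycle that produces little entropy therefore leaves $f(\vec q)$ almost unchanged. However, a fixed distribution cannot be close to equilibrium at two different scale factors. To quantify this, define for an even function $u\ge0$ with $\int_qu=1$
\begin{equation}\label{eq:epsdef}
 \epsilon_a(u)=\Big(m+\int_qpu\Big)\,\dl(\sqrt{u_1u_2}-\sqrt{u_3u_4})^2\dr^{1/2},
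\end{equation}
with all quantities evaluated at scale factor $a$. In \cref{app:entropy} we prove that, for any two such functions and any $a,a'\in[a_-,a_+]$,
\begin{equation}\label{eq:key}
 \epsilon_a(u)+\epsilon_{a'}(u')+\int_q|u-u'|\;\ge\;
 \frac1{225}\Big(\frac{a_-}{a_+}\Big)^2\Big|\log\frac{a'}{a}\Big| .
\end{equation}

We apply this to $u\propto f/(1+\varsigma f)$, a standard substitution for comparing quantum and classical entropy production (see~\cite{BL} for fermions). Since $R\propto u_1u_2\prod_{i=1}^4(1+\varsigma f_i)$ and $1\le1+\varsigma f\le C$, \cref{eq:H} gives $\epsilon_{a(t)}(u(t))\le C\mathcal E\dot S^{1/2}$. Moreover $\int_q|u(t)-u(t')|\le C\int_q|f(t)-f(t')|$. Finally, $|\dot{\mathcal E}|\le|\theta|\mathcal E$, so $\mathcal E\asymp\mathcal E_j\equiv\mathcal E(j)$ during the cycle.

Averaging \cref{eq:key} over $t,t'\in[j,j+1]$ now gives $c\le\mathcal E_j\Delta S_j^{1/2}+\Delta S_j^{1/3}$. Because $\mathcal E_j\ge c$, every good cycle obeys
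\begin{equation}\label{eq:cycle}
 \Delta S_j\ge c/\mathcal E_j^2 .
\end{equation}

\paragraph{Lower bounds on the energy.}
We sum \cref{eq:cycle} over the good cycles and use the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:block}
 S(2J)-S(J-1)\ge\frac{c\,J^2}{\sum_{j=J}^{2J-1}\mathcal E_j^2}.
\end{equation}
By \cref{eq:upper} the right side is at least a constant. The intervals $[J-1,2J]$ with $J=3^i$ do not overlap, so $S(t)\ge c\log t-C$. \Cref{eq:Smax} turns this into $\mathcal E\ge ct^\beta$.

On the other hand, \cref{eq:upper,eq:Smax} give $S(t)\le C\log t$ for large $t$. \Cref{eq:block} then requires $\sum_{j=J}^{2J-1}\mathcal E_j^2\ge cJ^2/\log J$, which is the bound on the time average. If $\mathcal E$ were $o(\sqrt t)$, the right side of \cref{eq:block} would diverge. Then $S(t)/\log t$ would diverge too, which is impossible. This proves \cref{eq:res3a}.

\paragraph{Shear stress.}
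\Cref{eq:boltz} gives $\int_q|\vec q|\,|\partial_tf|\le C\dl(R+R')E\dr\le CQ$. The ratio $\pi/\Peq$ is an average of the bounded function $3v_z^2-1$ with weight $pf$, so
\begin{equation}
 \delta_j\le\frac{C}{\mathcal E_j}\int_j^{j+1}Q\,dt .
\end{equation}
\Cref{eq:Q} and $\mathcal E_j\ge cj^\beta$ now prove \cref{eq:res3b}.

By \cref{eq:fsbound}, a freely streaming gas has either $P_L/P_T\ge r$ at $a_-$ or $P_L/P_T\le1/r$ at $a_+$. Since $\pi/\Peq=2(P_L-P_T)/(P_L+2P_T)$, it reaches $|\pi|/\Peq\ge2(r-1)/(2r+1)$ in every cycle. The interacting gas reaches this value up to $\delta_j$, which tends to zero along a subsequence by \cref{eq:res3b}. This proves \cref{eq:res3c}.

\section{Conclusions}\label{sec:conclusions}

At small amplitude, the universality of the cyclic attractor observed in~\cite{source} follows from the self-adjointness of the collision operator and from the fact that $\tau_\pi$ is close to $5\eta/(e+\Peq)$. \Cref{eq:res1} gives the best possible error bar in terms of these two times, at all frequencies.

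Over many cycles the kinetic theories separate. In the RTA the attractor is unique at arbitrary amplitude for all $\alpha\ge-2$, but it is of NS type only if heating raises the relaxation rate. Number-conserving scalar theory, although scale invariant and within $10\%$ of MIS theory in the sense of \cref{eq:res1}, cannot settle into NS behaviour. Its admissible solutions approach free streaming and retain a finite anisotropy.

Result 3 is unconditional for Boltzmann statistics with any non-zero screening scale. Otherwise it assumes a global solution, and bounded occupancy for Bose statistics. The argument of \cref{sec:noNS} needs no such bound. We have not shown that $\mathcal E/\sqrt t$ converges for the full collision integral, or that the limiting shape of the attractor is unique, as they are in the RTA. The non-linear evolution with number-changing processes also remains open. These are present at leading order in Yang--Mills theory and at higher order in $\phi^4$ theory.

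\appendix
\crefalias{section}{appendix}
\section{Details of the entropy-production bound}\label{app:entropy}

This appendix proves \cref{eq:key}. We construct a bounded observable that must be close to $1/3$ whenever little entropy is produced, and show that it changes with $a$ at a definite rate. We abbreviate $\epsilon=\epsilon_a(u)$.

\paragraph{Approximate invariance under collisions:}
For a function $\Phi(\vec q_1,\vec q_2)$ define
\begin{equation}
 \mathbb E\,\Phi=\int_{q_1}\int_{q_2}u_1u_2\,(1-\vec v_1\cdot\vec v_2)\,\Phi
 =\tfrac12\dl(s+m^2)u_1u_2\Phi\dr .
\end{equation}
Since $u$ is even, $\mathbb E\,1=1$. Let $0\le\Phi\le1$ and $\Phi'=\Phi(\vec q_3,\vec q_4)$. The symmetry $12\leftrightarrow34$ and the Cauchy--Schwarz inequality give
\begin{align}
 \big|\mathbb E\,\Phi-\mathbb E\langle\Phi'\rangle\big|
 &=\tfrac12\big|\dl(s+m^2)(u_1u_2-u_3u_4)\Phi\dr\big|\nonumber\\
 &\le\dl(\sqrt{u_1u_2}-\sqrt{u_3u_4})^2\dr^{1/2}\,\dl(s+m^2)^2u_1u_2\dr^{1/2}\le4\epsilon .
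 \label{eq:inv}
\end{align}
The last step uses $s(s+m^2)/(p_1p_2)\le16p_1p_2+4m^2$.

\paragraph{Three test functions:}
Let $P^\mu=p_1^\mu+p_2^\mu$ and $k^\mu=p_1^\mu-p_2^\mu$, so that $k\cdot P=0$ and $k^2=s$. Let $\hat b$ be a unit vector orthogonal to $\hat z$ and to $\vec q_1+\vec q_2$. It is unique up to a sign for almost all pairs, and it is unchanged by a collision. The component $k_b=\vec k\cdot\hat b$ is transverse and so does not depend on $a$. The functions
\begin{equation}
 \Phi_1=\frac{k_b^2}{s},\qquad\Phi_2=\frac{k_b^2k_z^2}{sE^2},\qquad
 \Phi_3=\frac{4p_1p_2}{E^2}=1-\frac{(k^0)^2}{E^2}
\end{equation}
take values in $[0,1]$.

After a collision, $k^\mu/\sqrt s$ is uniformly distributed on the unit sphere orthogonal to $P^\mu$. With $\Delta^{\mu\nu}=g^{\mu\nu}+P^\mu P^\nu/s$ in a local orthonormal frame, its second moment is $\Delta^{\mu\nu}/3$. Its fourth moment is the sum of the three products $\Delta\Delta$ divided by $15$. Since $\Delta^{bb}=1$, $\Delta^{bz}=0$, $\Delta^{zz}=1+P_z^2/s$ and $\Delta^{00}=E^2/s-1$, we get
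\begin{equation}\label{eq:averages}
 \langle\Phi_1'\rangle=\frac13,\qquad
 \langle\Phi_2'\rangle=\frac{s+P_z^2}{15E^2},\qquad
 \langle\Phi_3'\rangle=\frac23+\frac{s}{3E^2}.
\end{equation}

\paragraph{The observable and its slope:}
Define
\begin{equation}
 X_a(u)=\mathbb E\,\Phi_1=\int_{q_1}\int_{q_2}u_1u_2\,\frac{k_b^2}{2p_1p_2}.
\end{equation}
\Cref{eq:inv,eq:averages}, together with $k_b^2/(2p_1p_2)\le2$, give
\begin{equation}\label{eq:Xclose}
 |X_a(u)-\tfrac13|\le4\epsilon_a(u),\qquad|X_a(u)-X_a(u')|\le4\int_q|u-u'| .
\end{equation}
At fixed $u$, only $p_1p_2$ depends on $y=\log a$. From \cref{eq:xi} and $k_z^2\le E^2(v_{1z}^2+v_{2z}^2)$ we find
\begin{equation}\label{eq:slope}
 \partial_yX_a=\mathbb E\big[\Phi_1(v_{1z}^2+v_{2z}^2)\big]\ge\mathbb E\,\Phi_2
 \ge\frac1{15}\,\mathbb E\,\frac{s}{E^2}-4\epsilon .
\end{equation}
Under $\vec q_2\to-\vec q_2$, both $u_2$ and $\Phi_3$ are even and $\vec v_1\cdot\vec v_2$ is odd. Hence
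\begin{equation}
 \mathbb E\,\frac s{E^2}=\frac12\int_{q_1}\int_{q_2}u_1u_2\,(1-\vec v_1\cdot\vec v_2)^2\,\Phi_3
 \ge\frac12\int_{q_1}\int_{q_2}u_1u_2\,\Phi_3=\frac12\,\mathbb E\,\Phi_3\ge\frac13-2\epsilon ,
\end{equation}
and therefore $\partial_yX_a\ge\frac1{45}-5\epsilon$.

\paragraph{Comparison of two scale factors:}
By \cref{eq:xi}, the logarithmic $y$-derivative of $v_{iz}^2/(p_1p_2)$ lies in $[-2,2]$. Throughout $[a_-,a_+]$ the slope \eqref{eq:slope} is thus at least $(a_-/a_+)^2$ times its value at $a$. Let $\ell=(a_-/a_+)^2|\log(a'/a)|$. It is smaller than $1/5$, because $x^{-2}\log x<1/5$ for $x\ge1$. Integrating the slope gives
\begin{equation}
 |X_{a'}(u)-X_a(u)|\ge\ell\Big(\frac1{45}-5\epsilon\Big)\ge\frac{\ell}{45}-\epsilon .
\end{equation}
By \cref{eq:Xclose}, the left side is at most $4\epsilon_a(u)+4\epsilon_{a'}(u')+4\int_q|u-u'|$. Combining the two bounds proves \cref{eq:key}.

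\end{document}
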